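\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Div}{div}

\title[Tropical canonical divisors]{Realizability of tropical canonical divisors in positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T20, 14G22, 14H10, 14H25}

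\begin{document}

\begin{abstract}
We study which effective canonical divisors on a tropical curve of genus $g$ come from a holomorphic differential form on a curve over a non-archimedean field $K$. M\"oller, Ulirsch, and Werner gave a combinatorial criterion for this in residue characteristic zero. Suppose that $K$ has residue characteristic $p>0$, in either mixed or equal characteristic. We prove that their criterion holds when $p \geq 2g-3$, and that it is neither necessary nor sufficient when $p \leq 2g-4$. The main tool is a lifting theorem for differential forms on semistable curves, valid whenever all slopes are at most $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth projective curve of genus $g \geq 2$ over a complete, algebraically closed, non-archimedean field $K$. The dual graph $\Gamma$ of its stable reduction is a tropical curve, and divisors on $X$ specialize to divisors on $\Gamma$ (\cite{Ba}). The divisor of a holomorphic differential form specializes to an effective divisor $D$ in the canonical class of $\Gamma$. The \emph{realizability problem} for canonical divisors asks which pairs $(\Gamma, D)$ arise in this way. See \cite{BJ} for background on lifting problems of this kind, and \cite{BN}, \cite{KRZ} for the specialization of differential forms.

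In residue characteristic zero, the problem was solved by M\"oller, Ulirsch, and Werner (\cite{MUW}). Their proof rests on the compactification of strata of abelian differentials in \cite{BCGGM}, which is constructed by complex analysis, and on the description of the possible residues in \cite{GT}. Temkin and Tyomkin (\cite{TT}) later proved a non-archimedean lifting theorem for differential forms, from which they recovered the main result of \cite{BCGGM}. They also assume residue characteristic zero. Their method puts a differential form on an annulus into a normal form, and this requires dividing by arbitrary integers.

These results do not apply to curves over $p$-adic fields or over fields of characteristic $p$. In this paper we determine exactly the pairs $(g,p)$ for which the criterion of \cite{MUW} is correct in residue characteristic $p$.

\subsection{Main result}\label{Smain}
A \emph{stable tropical curve} is a finite connected metric graph $\Gamma$, with an integer weight $w(v) \geq 0$ at each vertex, such that
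$$\kappa(v) := 2w(v) - 2 + (\text{valence of } v)$$
is positive for every vertex $v$. The divisor $\kappa_\Gamma = \sum \kappa(v)v$ has degree $2g-2$, where $g = b_1(\Gamma) + \sum w(v)$ is the genus. By a \emph{pair} $(\Gamma, D)$ we mean a stable tropical curve with an effective divisor $D = \kappa_\Gamma + \Div(f)$. Here $f$ is a continuous piecewise linear function with integer slopes, and the coefficient of $\Div(f)$ at a point is the sum of the outgoing slopes. The function $f$ is unique up to a constant.

The pair is \emph{$K$-rational} if the vertices and the support of $D$ cut $\Gamma$ into segments whose lengths lie in the value group of $K$. It is \emph{realizable over $K$} if there are a curve $X/K$ with minimal skeleton $\Gamma$ and a nonzero $\omega \in H^0(X, \Omega^1)$ whose divisor specializes to $D$.

Write $S(v)$ for the sum of the positive outgoing slopes of $f$ at $v$. Following \cite{MUW}, call a vertex $v$ \emph{inconvenient} if $w(v) = 0$, no outgoing slope at $v$ is zero, and some outgoing slope is less than $-S(v)$. Consider the following conditions.
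\begin{enumerate}
\item[(A)] Each segment on which $f$ has a constant value $c$ lies on a simple cycle along which $f \geq c$.
\item[(B)] Each inconvenient vertex $v$ lies on a simple cycle along which $f \geq f(v)$.
\end{enumerate}
The main theorem of \cite{MUW} says that \emph{a pair is realizable over some valued extension of the trivially valued field $\CC$ if and only if it satisfies {\rm (A)} and {\rm (B)}}. We prove the following.

\begin{theorem}\label{Tmain}
Let $K$ be a complete, algebraically closed, nontrivially valued non-archimedean field of residue characteristic $p > 0$, and let $g \geq 2$.
\begin{enumerate}
\item If $p \geq 2g-3$, then a $K$-rational pair of genus $g$ is realizable over $K$ if and only if it satisfies {\rm (A)} and {\rm (B)}.
\item If $p \leq 2g-4$, then both implications fail. There is a $K$-rational pair of genus $g$ that satisfies {\rm (A)} and {\rm (B)} and is not realizable over $K$, and there is one that is realizable over $K$ and violates {\rm (B)}.
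\end{enumerate}
\end{theorem}

The same proof gives a statement with no restriction on the genus.

\begin{theorem}\label{Tlocal}
Let $K$ be as in Theorem \ref{Tmain}, and let $(\Gamma, D)$ be a $K$-rational pair such that $\kappa(v) + S(v) \leq p$ for every vertex $v$ of $\Gamma$. Then $(\Gamma, D)$ is realizable over $K$ if and only if it satisfies {\rm (A)} and {\rm (B)}.
\end{theorem}

\begin{remark}\label{Rmain}
\begin{enumerate}
\item Theorem \ref{Tmain} solves the realizability problem over every $K$ in genus $2$, and over every $K$ of odd residue characteristic in genus $3$.
\item We do not describe all realizable pairs when $p \leq 2g-4$. If $K$ has characteristic zero, then realizability in this range is not even preserved by rescaling the metric (Proposition \ref{Pscale}). So no criterion involving only the graph, the slopes, and the order of the values of $f$ can replace (A) and (B).
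\end{enumerate}
\end{remark}

Our main tool is Theorem \ref{Tlift}, which extends the lifting theorem of \cite{TT} to residue characteristic $p$ when the slopes are at most $p$. Normal forms on annuli are not available, so we solve for the differential form and for the gluing maps simultaneously. An edge of slope $t$ then costs only a division by $1, \ldots, t-1$. This reduces realizability to an existence problem at each vertex. We compare these local problems in characteristics $0$ and $p$ by a second use of the lifting theorem: a solution over $\CC_p$ may have bad reduction, but its stable reduction can be smoothed again in characteristic $p$.

\subsection{Section-by-section summary}
In \S\ref{Sred}, we recall the data obtained by reducing a differential form. In \S\ref{Slift}, we prove the lifting theorem, and in \S\ref{Svertex}, we deduce a vertex-by-vertex criterion for realizability. Theorems \ref{Tmain} and \ref{Tlocal} are proved in \S\ref{Sproof}. Some questions are collected in \S\ref{Squestions}. Appendix \ref{Ascale} justifies Remark \ref{Rmain} (2).

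\subsection{Notation and conventions}
Throughout, $K$ is complete and algebraically closed, with a nontrivial valuation $\val: K^\times \to \RR$ and absolute value $|a| = e^{-\val(a)}$. Its valuation ring is $\OO$, with maximal ideal $\mathfrak m$ and residue field $k$. In \S\S\ref{Sred}--\ref{Svertex} we allow $k$ to have characteristic zero, in which case every hypothesis involving $p$ is to be omitted. We use skeleta of analytic curves, and their relation to semistable models, as in \cite{BPR}.

Graphs are finite and may have loops, multiple edges, and legs. An edge consists of two half-edges, and a leg consists of one. The set of half-edges at a vertex $v$ is $H_v$. If $h \in H_v$ belongs to an edge, then $h'$ is the other half of that edge, and $v'$ is its vertex.

\section{Reduction of differential forms}\label{Sred}

\subsection{Level graphs and reduction data}
A \emph{level graph} is a connected graph $G$ with weights $w(v) \in \ZZ_{\geq 0}$, edge lengths $\ell(e) > 0$, a real-valued function $f$ on the vertices, and a \emph{slope} $s_h \in \ZZ$ for each half-edge, such that
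$$f(v') - f(v) = s_h \ell(e)$$
whenever $h \in H_v$ belongs to the edge $e$. Thus $s_{h'} = -s_h$. We call $|s_h|$ the slope of $e$, and we set $\kappa(v) = 2w(v) - 2 + |H_v|$. The level graph is $K$-rational if all $\ell(e)$ and $f(v)$ lie in $\val(K^\times)$.

A pair $(\Gamma, D)$ gives a level graph without legs, whose vertices are those of $\Gamma$ together with the support of $D$. We call it the \emph{model} of the pair. If the pair is $K$-rational, we normalize $f$ so that the model is too.

A \emph{form of type $v$} over an algebraically closed field consists of a smooth connected projective curve $C$ of genus $w(v)$, distinct points $P_h \in C$ for $h \in H_v$, and a nonzero meromorphic differential form $\omega$ on $C$ that is regular away from the $P_h$ and satisfies $\ord_{P_h}\omega = -s_h - 1$. It may have other zeros.

A \emph{flow} on $G$ is a family $(r_h)$ such that $r_h + r_{h'} = 0$ on each edge and $\sum_{h \in H_v} r_h = 0$ at each vertex. The following notion is a variant of the twisted differentials of \cite{BCGGM}. The idea of recording the residues in $K$ itself is from \cite{TT}.

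\begin{definition}\label{Ddatum}
A \emph{reduction datum} over $K$ on a $K$-rational level graph consists of:
\begin{enumerate}
\item a form $(\ol C_v, (P_h), \ol\omega_v)$ of type $v$ over $k$, for each vertex $v$;
\item elements $a_v \in K$ with $|a_v| = e^{f(v)}$, depending only on $f(v)$;
\item a $K$-valued flow $(r_h)$, vanishing on legs of negative slope, such that for all $h \in H_v$ the element $r_h/a_v$ lies in $\OO$ and reduces to $\Res_{P_h}\ol\omega_v$.
\end{enumerate}
\end{definition}

\subsection{The datum of a differential form}\label{Sdatum}
Let $X/K$ be a smooth connected projective curve with distinct marked points $Q_h$. Assume that the marked curve is stable, or that it is $\PP^1$ with two points. Let $\omega \neq 0$ be a meromorphic form that is regular away from the $Q_h$. Let $G$ be the minimal skeleton of the marked curve, with one leg for each $Q_h$, subdivided at the retractions of the remaining zeros of $\omega$. In the case of $\PP^1$ with two points, the skeleton is the line joining them, and we require at least one vertex. Then $\kappa(v) \geq 0$ for all $v$.

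Each vertex $v$ has a smooth projective residue curve $\ol C_v$, of genus $w(v)$, with a point $P_h$ for each $h \in H_v$. Choose $a_v \in K$, depending only on its absolute value, such that $\omega/a_v$ has a nonzero reduction $\ol\omega_v$ on $\ol C_v$. Set $f(v) = \log|a_v|$. A half-edge $h \in H_v$ corresponds to an open annulus or a punctured open disk. Choose a coordinate $z$ on it such that $|z| < 1$ and $|z| \to 1$ at $v$, and write
\begin{equation}\label{Eexp}
\omega = a_v \sum_{n \in \ZZ} A_{h,n} z^n \frac{dz}{z}.
\end{equation}
The $A_{h,n}$ lie in $\OO$, and their reductions are the coefficients of $\ol\omega_v$ at $P_h$. Define $s_h = -\ord_{P_h}\ol\omega_v - 1$ and $r_h = a_vA_{h,0}$.

The next lemma is standard (cf.\ \cite{BN}, \cite{KRZ}, \cite{TT}). We recall the proof to make clear that it holds in every characteristic.

\begin{lemma}\label{Lred}
These data form a reduction datum on a level graph. The number of zeros of $\omega$, other than the $Q_h$, that retract to $v$ is $\kappa(v) + \sum_{h \in H_v} s_h$.
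\end{lemma}

\begin{proof}
Since $\omega$ has no zeros on the annulus or punctured disk of $h$, a single term of (\ref{Eexp}) is dominant on all of it. This is the term with $n = -s_h$. For an edge $e$, it follows that $s_{h'} = -s_h$ and $f(v') - f(v) = s_h\ell(e)$. For a leg, it follows that $\ord_{Q_h}\omega = -s_h-1$.

The residue $r_h$ is independent of $z$, and changes sign when the orientation of the annulus is reversed. If $H_v \neq \emptyset$, the preimage of $v$ under the retraction is an affinoid whose formal model is a smooth lift of $\ol C_v \setminus \{P_h\}$. Such lifts are unique, so this affinoid is a complement of residue disks in a smooth projective $\OO$-curve. On it, $\omega$ is a uniform limit of algebraic forms with poles only in these disks. The residue theorem for those forms gives $\sum_{h \in H_v} r_h = 0$.

Lastly, the zeros to be counted reduce to the zeros of $\ol\omega_v$ away from the $P_h$. There are $2w(v) - 2 + \sum_{h \in H_v}(s_h+1)$ of these.
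\end{proof}

In particular, the divisor of a holomorphic form specializes to $\kappa_\Gamma + \Div(f)$.

\section{Lifting reduction data}\label{Slift}

\begin{theorem}\label{Tlift}
Let a reduction datum over $K$ be given on a level graph $G$, and suppose that $s_h \geq -p$ for every half-edge $h$. Then there are a smooth connected projective curve $X/K$ with points $Q_h$ indexed by the legs, having $G$ as a skeleton with residue curves $(\ol C_v, (P_h))$, and a meromorphic form $\omega$ on $X$, such that:
\begin{enumerate}
\item $\omega$ is regular away from the $Q_h$, and $\ord_{Q_h}\omega = -s_h-1$;
\item $\omega/a_v$ reduces to $\ol\omega_v$ for each vertex $v$;
\item for each half-edge $h$, the form $\omega$ has residue $r_h$ and no zeros on the corresponding annulus or punctured disk.
\end{enumerate}
\end{theorem}

The hypothesis says that all edges have slope at most $p$, and that the zeros prescribed at the legs have order less than $p$.

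\begin{proof}
If $G$ has no half-edges, we simply lift a smooth curve and a holomorphic form. So assume that $H_v \neq \emptyset$ for all $v$.

\emph{Step 1: Lifting the components.}
Lift each $(\ol C_v, (P_h))$ to a smooth projective $\OO$-curve $C_v$ with sections $P_h$, and choose a local coordinate $x_h$ along each section. The \emph{expansion at $h$} of a form on $C_v$ means the Laurent series in $x_h$ obtained after dividing the form by $dx_h/x_h$. By Riemann--Roch and base change, any finite polar parts along the $P_h$ whose residues sum to zero are attained by a form on $C_v$ over $\OO$. So we can choose:
\begin{itemize}
\item a lift $\omega_v$ of $\ol\omega_v$, regular away from the $P_h$, with residue exactly $r_h/a_v$ at each $P_h$;
\item for each $h \in H_v$ and $n < 0$, a form $\theta_{h,n}$ over $\OO$, regular away from $P_h$, with polar part $x_h^n\,dx_h/x_h$.
\end{itemize}
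Let $\omega_h$ be the expansion of $\omega_v$ at $h$. Its coefficient $u_h$ in degree $-s_h$ is a unit. In lower degrees it has finitely many nonzero coefficients, all in $\mathfrak m$. For each edge $e$, choose $\pi_e \in K$ of valuation $\ell(e)$. Fix a nonzero $\pi \in \mathfrak m$ dividing all the $\pi_e$ and all these lower coefficients.

Introduce a variable $y_e$ for each edge of nonzero slope, and set $y_e = 1$ for the other edges. Let $R$ be the $\pi$-adic completion of $\OO[y_e^{\pm 1}]$, with the Gauss norm, and put $q_e = \pi_ey_e$. Let $\mathcal A$ be the $\pi$-adic completion of $R((z))$. Its elements are the series $\sum_{n \in \ZZ} b_nz^n$ over $R$ with $b_n \to 0$ as $n \to -\infty$. Write $\delta = z\,d/dz$.

For $\eta \in \mathcal A$ and $\varphi \in \pi\mathcal A$, the substitution $x = z(1+\varphi)$ carries $\eta(x)\,dx/x$ to $\eta^\varphi\,dz/z$, where
\begin{equation}\label{Esub}
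\eta^\varphi = \Big(1 + \frac{\delta\varphi}{1+\varphi}\Big)\sum_{j \geq 0}\varphi^j\binom{\delta}{j}\eta = \eta + \delta(\varphi\eta) + \cdots.
\end{equation}
Here $\binom{\delta}{j}$ multiplies $z^n$ by the integer $\binom nj$, and the omitted terms have degree at least $2$ in $\varphi$ and $\delta\varphi$. The substitution preserves the constant term, which is the residue.

\emph{Step 2: The gluing equations.}
Let
$$I = \{(h,n) : h \text{ a half-edge},\ n \in \ZZ,\ n < -s_h,\ n \neq 0\}.$$
Let $M$ be the module of families $\xi = (\xi_{h,n}) \in R^I$ tending to zero, with the supremum norm. For $\xi \in \pi M$, put
\begin{equation}\label{Eunknown}
\eta_v = \omega_v + \sum_{\substack{(h,n) \in I \\ h \in H_v,\ n<0}} \xi_{h,n}\theta_{h,n}, \qquad \varphi_h = \sum_{0 < n < -s_h}\xi_{h,n}z^{n+s_h}.
\end{equation}
Let $\eta_h \in \mathcal A$ be the expansion of $\eta_v$ at $h$, and write $\eta_h^{\varphi_h} = \sum_n A_{h,n}z^n$. Then $A_{h,0} = r_h/a_v$.

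An edge $e$ will become an annulus with coordinates $z_h$ and $z_{h'}$, where $z_hz_{h'} = q_e$. The forms $a_v\eta_h^{\varphi_h}\,dz_h/z_h$ coming from its two ends agree exactly when
\begin{equation}\label{Eglue}
A_{h,n} + c_{h,n}A_{h',-n} = 0, \qquad c_{h,n} := \frac{a_{v'}}{a_v}q_e^{-n},
\end{equation}
for all $n \in \ZZ$. Note that $|c_{h,n}| = |\pi_e|^{-s_h-n}$. The equations for $(h,n)$ and $(h',-n)$ are equivalent, and the equation for $n = 0$ holds because $(r_h)$ is a flow. If $n \neq 0, -s_h$, then exactly one of $(h,n)$ and $(h',-n)$ lies in $I$. For a leg $h$, we need $A_{h,n} = 0$ whenever $(h,n) \in I$, and we regard this as (\ref{Eglue}) with $c_{h,n} = 0$.

Thus there is one equation for each element of $I$, together with one \emph{leading equation}, with $n = -s_h$, for each edge of nonzero slope.

\emph{Step 3: The equations indexed by $I$.}
For $(h,n) \in I$ we have $c_{h,n} \in \pi R$, and $c_{h,n} \to 0$ as $n \to -\infty$. So the left sides of these equations define a map $\Phi: \pi M \to M$, with $\Phi(0) \in \pi M$. Define a linear map $\Psi: M \to M$ by letting $\Psi(\xi)_{h,n}$ be the coefficient of $z^n$ in
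$$(\eta_h - \omega_h) + \delta(\varphi_h\omega_h).$$
By (\ref{Esub}), for all $\xi, \tilde\xi \in \pi M$ we have
\begin{equation}\label{Elip}
\|\Phi(\xi) - \Phi(\tilde\xi) - \Psi(\xi - \tilde\xi)\| \leq |\pi|\,\|\xi - \tilde\xi\|.
\end{equation}

We claim that $\Psi$ is invertible. It suffices to check this modulo $\pi$. If $n < 0$, then the basis vector indexed by $(h,n)$ is sent to itself plus a combination of basis vectors of positive index. If $n > 0$, then it is sent to the coefficients of
$$\delta(z^{n+s_h}\omega_h) \equiv nu_hz^n + (\text{higher terms}) \pmod{\pi}$$
at $h$, and to zero at the other half-edges. There are finitely many positive indices, and they satisfy $0 < n < -s_h \leq p$. Hence each $nu_h$ is a unit. So $\Psi$ is triangular modulo $\pi$ with units on the diagonal, which proves the claim.

By (\ref{Elip}), the map $\xi \mapsto \xi - \Psi^{-1}\Phi(\xi)$ is a contraction of $\pi M$. Its fixed point satisfies $\Phi(\xi) = 0$.

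\emph{Step 4: The leading equations.}
Fix this $\xi$. Let $e$ be an edge of slope $t > 0$, and let $h$ be its half with $s_h = -t$. After multiplication by $y_e^t$, the leading equation for $e$ reads $F_e = 0$, where $F_e \in R$ and
$$F_e \equiv \alpha_ey_e^t + \beta_e \pmod{\pi}, \qquad \alpha_e, \beta_e \in \OO^\times.$$
So the $F_e$ form a regular sequence in $R/\pi R$, with nonzero quotient. By the long exact sequence of Koszul homology, $R/(F_e)_e$ has no $\pi$-torsion. Thus $(R/(F_e)_e) \otimes_\OO K$ is a nonzero affinoid algebra, and it has a $K$-point. Specialize the $y_e$ to the corresponding elements of $\OO^\times$. All of the equations now hold over $\OO$.

\emph{Step 5: Gluing.}
By (\ref{Eglue}), the series $\sum A_{h,n}z^n$ converges on $|q_e| < |z| < 1$ if $h$ belongs to the edge $e$. If $h$ is a leg, the series has no terms of degree less than $-s_h$. This includes degree zero when $s_h < 0$, since then $r_h = 0$.

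Choose $\rho \in |K^\times|$, with $\rho < 1$, so close to $1$ that $\rho^2 > |q_e|$ for all $e$ and $|\varphi_h(z)| < 1$ for all $h$ and $|z| \geq \rho$. Then $x_h = z(1+\varphi_h(z))$ is an automorphism of the annulus $\rho \leq |z| < 1$. The substitution (\ref{Esub}) is the identity modulo $\pi$, so it is injective. It follows that $\eta_h\,dx_h/x_h$ is the transport of $\sum A_{h,n}z^n\,dz/z$ under this automorphism, and so it converges on $\rho \leq |x_h| < 1$. Therefore $|\xi_{h,n}|\rho^n \to 0$ as $n \to -\infty$. Hence the series $\eta_v$ in (\ref{Eunknown}) converges on the complement $W_v$ of the disks $|x_h| \leq \rho$ in $(C_v)_K^{\rm an}$.

Take an annulus $|q_e| < |z_h| < 1$ for each edge and an open unit disk for each leg. Glue these to the $W_v$ along $\rho < |z_h| < 1$, using $x_h = z_h(1+\varphi_h(z_h))$. The result is a smooth proper connected analytic curve, hence the analytification of a projective curve $X$. Let $Q_h$ be the center of the disk of the leg $h$. Then $G$ is a skeleton of $(X, (Q_h))$, with the given residue curves. By (\ref{Eglue}), the forms $a_v\eta_v$ extend to a meromorphic form $\omega$ on $X$ with the required reductions and residues. Since $A_{h,-s_h}$ is a unit, the term of degree $-s_h$ is dominant at both ends of each annulus, and on all of each punctured disk. This gives the assertions about zeros and orders.
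\end{proof}

\begin{remark}
The bound $p$ cannot be replaced by $p+1$. In characteristic $p$, the form $x^p\,dx/(x-1)^2$ on $(\PP^1; 0, 1, \infty)$ has no residues. In characteristic zero, every form with these orders has a nonzero residue at $1$.
\end{remark}

\section{A criterion at the vertices}\label{Svertex}

Let $(\Gamma, D)$ be a pair, and let $v$ be a vertex of its model. Let $\Gamma_v$ be the subgraph of the model spanned by the vertices $u$ with $f(u) \geq f(v)$. We partition $H_v$ into \emph{blocks}. A half-edge of negative slope is a block by itself. Two other half-edges are in the same block if they lead into the same component of the topological space $\Gamma_v \setminus \{v\}$. Thus distinct half-edges are in the same block exactly when they lie on a simple cycle in $\Gamma_v$.

Let $L_v$ be the linear space of vectors indexed by $H_v$ whose sum over each block is zero. Regard an oriented simple cycle as a flow with values $0$ and $\pm 1$. Then, over any field, $L_v$ is spanned by the restrictions to $H_v$ of the simple cycles in $\Gamma_v$.

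\begin{definition}
A \emph{solution at $v$} is a form of type $v$ whose vector of residues lies in $L_v$. If one exists over some algebraically closed field of a given characteristic, we say that $v$ is \emph{solvable} in that characteristic.
\end{definition}

Solutions at $v$ are parametrized by a stack of finite type over $\ZZ$. So if $v$ is solvable in some characteristic, it has a solution over every algebraically closed field of that characteristic.

\begin{prop}\label{Pvertex}
Let $(\Gamma, D)$ be a $K$-rational pair.
\begin{enumerate}
\item If it is realizable over $K$, then every vertex of its model is solvable in the characteristic of $k$.
\item The converse holds if all edges of the model have slope at most $p$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{To (1):} Lemma \ref{Lred} gives a reduction datum on the model. We claim that $\ol\omega_v$ is a solution at $v$. It is regular at $P_h$ if $s_h < 0$, so consider a block $B$ corresponding to a component $Y$ of $\Gamma_v \setminus \{v\}$. Sum the flow condition over the vertices of $Y$. This expresses $\sum_{h \in B} r_h$ as a sum of values of the flow on edges joining $Y$ to vertices $u$ with $f(u) < f(v)$. Each of these has absolute value at most $|a_u| < |a_v|$. So the residues of $\ol\omega_v$ sum to zero over $B$.

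\emph{To (2):} Let $Z_v \subseteq L_v$ be the set of residue vectors of solutions at $v$. By Chevalley's theorem, it is constructible over $k$, and by assumption it contains a point $b \in L_v(k)$. Let $K'$ be the completed algebraic closure of $k((t))$. Apply Theorem \ref{Tlift} over $K'$ to the graph with the single vertex $v$ and with legs $H_v$, taking $a_v = 1$. It shows that every integral point of $L_v(K')$ reducing to $b$ lies in $Z_v(K')$. These points are Zariski dense, so $Z_v$ contains a dense open subset of $L_v$.

Choose elements $a_v$ as in Definition \ref{Ddatum}. Orient each simple cycle $\gamma$ of the model, and let $a_\gamma = a_u$, where $u$ is a vertex of $\gamma$ at which $f|_\gamma$ is minimal. For $b_\gamma \in \OO$, consider the flow
$$r = \sum_\gamma b_\gamma a_\gamma\gamma.$$
The vector $(r_h/a_v)_{h \in H_v}$ is integral, and it reduces to $\sum_{\gamma \subseteq \Gamma_v}\ol b_\gamma\,\gamma|_{H_v}$. As a function of the $\ol b_\gamma$, this is a surjective linear map onto $L_v(k)$. For general $\ol b_\gamma$, its value therefore lies in $Z_v$ for all $v$ at once. We obtain a reduction datum on the model, and Theorem \ref{Tlift} lifts it to a curve with a holomorphic form. By Lemma \ref{Lred}, this realizes $(\Gamma, D)$.
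\end{proof}

\begin{remark}
A simple pole has nonzero residue. So, at a solvable vertex, a half-edge of slope zero is never a block by itself. It follows that (A) is necessary for realizability in every residue characteristic.
\end{remark}

\section{Proof of the Main Theorem}\label{Sproof}

We bound the slopes that can occur in \S\ref{Sslopes}, and use this to compare solvability in characteristics $0$ and $p$ in \S\ref{Schange}. The two parts of Theorem \ref{Tmain} are then proved in \S\ref{Slarge} and \S\ref{Ssmall}. For a pair $(\Gamma, D)$ of genus $g$, write
$$N = \min\big(2g-3,\ \max_v(\kappa(v) + S(v))\big),$$
where $v$ runs over the vertices of $\Gamma$.

\subsection{Bounds on slopes}\label{Sslopes}
All level graphs in this subsection satisfy $\kappa(u) \geq 0$ and $\kappa(u) + \sum_{h \in H_u}s_h \geq 0$ at every vertex $u$. This has two consequences. First, $f$ is convex along any path whose interior vertices have weight zero and valence two. We call such vertices \emph{trivial}. Second, for any set $U$ of vertices,
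\begin{equation}\label{Ecut}
\sum_{h \text{ leaving } U}(-s_h) \leq \sum_{u \in U}\kappa(u),
\end{equation}
where legs at $U$ count as leaving $U$.

\begin{lemma}\label{Lslope1}
Every edge of the model of $(\Gamma, D)$ has slope at most $N$.
\end{lemma}

\begin{proof}
By convexity, the largest slope $t$ is attained on an edge $e$ descending from a vertex $v$ of $\Gamma$. We may assume $t > 0$. Taking $U = \{v\}$ in (\ref{Ecut}) gives $t \leq \kappa(v) + S(v)$.

Now take $U = \{u : f(u) \geq f(v)\}$. Every half-edge leaving $U$ has negative slope, so $t \leq 2g-2$. If equality holds, then $e$ is the only edge leaving $U$, and all vertices outside $U$ are trivial. This is impossible, because the path beginning with $e$ must then return to $U$ along another edge.
\end{proof}

We need the same bound for all degenerations of a solution.

\begin{lemma}\label{Lslope2}
Let $v$ be a vertex of the model, and let a solution at $v$ be given over $K$. Let $G$ be its level graph, as in \S\ref{Sdatum}. Then every edge of $G$ has slope at most $N$.
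\end{lemma}

\begin{proof}
The legs of $G$ are the elements of $H_v$, with their given slopes. If $v$ is trivial, then $G$ is a path, and the lemma follows from convexity and Lemma \ref{Lslope1}. So let $v$ be a vertex of $\Gamma$. Write $f_G$ for the level function of $G$. The sum of $\kappa$ over the vertices of $G$ is $\kappa(v)$.

Let $e$ be an edge of $G$ of slope $t > 0$. Let $U$ be the set of vertices of $G$ at which $f_G$ is at least its value at the upper end of $e$. Then (\ref{Ecut}) gives $t \leq \kappa(v) + S(v)$.

Next, substitute $G$ for $v$ in the model of $(\Gamma, D)$. The resulting graph has slopes, and (\ref{Ecut}) still holds for it. Let $U'$ consist of $U$ and the vertices $u$ of the model with $f(u) > f(v)$. The half-edges leaving $U'$ have slope at most zero, and those of slope zero are legs of $G$ attached to $U$. Thus $t \leq 2g-2$.

Suppose that $t = 2g-2$. Then all vertices outside $U'$ are trivial, and all edges leaving $U'$, except $e$, have slope zero. Follow the path beginning with $e$ until it returns to $U'$. It returns along a leg $h_2$ of $G$, attached to $U$, with $s_{h_2} = 0$. By convexity, all slopes along the path are at most zero. Let $h_1$ be the leg along which the path last left $G$. It is attached to a vertex outside $U$.

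The part of the path from $h_1$ to $h_2$ is a loop of $\Gamma$ at $v$. The function $f$ is non-increasing along this loop, so it is constant. Hence $s_{h_1} = 0$, and $\{h_1, h_2\}$ is a block. Our solution therefore has simple poles with opposite residues at these two legs. But a leg of slope zero at a vertex $u$ of $G$ has a residue of absolute value $e^{f_G(u)}$. So $f_G$ takes the same value at the vertices of $h_1$ and $h_2$. This is a contradiction, since only one of them lies in $U$.
\end{proof}

\subsection{Changing the characteristic}\label{Schange}

\begin{prop}\label{Pchange}
If $p \geq N$, then a vertex $v$ of the model is solvable in characteristic $p$ if and only if it is solvable in characteristic zero.
\end{prop}

\begin{proof}
By Lemma \ref{Lslope1}, we have $|s_h| \leq p$ for all $h \in H_v$. Given a solution over $\ol\FF_p$, lift its residue vector to an integral point of $L_v(\CC_p)$. Theorem \ref{Tlift}, applied to the graph with one vertex and legs $H_v$, gives a solution over $\CC_p$.

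Conversely, take a solution over $\CC_p$. By Lemma \ref{Lred}, it has a reduction datum $((\ol\omega_u), (a_u), r)$ on a level graph $G$ with legs $H_v$ and level function $f_G$. By Lemma \ref{Lslope2}, all edges of $G$ have slope at most $p$. Let $K'$ be the completed algebraic closure of $\ol\FF_p((t))$, which has the same residue field and value group as $\CC_p$. It suffices to complete the forms $\ol\omega_u$ to a reduction datum over $K'$ whose flow restricts to an element of $L_v$ on the legs. Theorem \ref{Tlift} will then give a solution over $K'$.

Form a graph $\widehat G$ by adding one vertex for each block, and attaching to it the legs in that block. Flows on $\widehat G$ are the same as flows on $G$ that restrict to $L_v$. Define the \emph{level} of an edge $e$ of $\widehat G$ to be the minimum of $f_G$ over its endpoints in $G$, and let $u(e)$ be an endpoint where this is attained. Choose a spanning tree $T$ for which the sum of the levels is maximal. Then each edge $e \notin T$ has minimal level on its fundamental cycle $\gamma_e$. In particular, $f_G(u(e)) \leq f_G(u)$ for every vertex $u$ of $G$ on $\gamma_e$. Orienting the edges, we have
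$$r = \sum_{e \notin T}b_ea_{u(e)}\gamma_e,$$
where $b_e = r_e/a_{u(e)}$ is integral.

Choose $a'_u \in K'$ as in Definition \ref{Ddatum}, and integral $b'_e \in K'$ with the same reductions as the $b_e$. Put $r' = \sum_{e \notin T} b'_ea'_{u(e)}\gamma_e$. For a half-edge $h$ at a vertex $u$ of $G$, both $r_h/a_u$ and $r'_h/a'_u$ are integral, and both reduce to
$$\sum_{\substack{e \notin T \\ f_G(u(e)) = f_G(u)}}\ol b_e\,(\gamma_e)_h.$$
So $((\ol\omega_u), (a'_u), r')$ is the required reduction datum.
\end{proof}

\subsection{The case $p \geq 2g-3$}\label{Slarge}

\begin{proof}[Proof of Theorems \ref{Tmain} (1) and \ref{Tlocal}]
Under either hypothesis, $p \geq N$. By the theorem of \cite{MUW} stated in \S\ref{Smain}, the pair satisfies (A) and (B) if and only if it is realizable over a valued extension of the trivially valued field $\CC$. Apply Proposition \ref{Pvertex} in residue characteristic zero, using the Hahn series field $\CC((t^\RR))$ for part (2). We find that (A) and (B) hold if and only if every vertex of the model is solvable in characteristic zero. By Proposition \ref{Pchange}, this is equivalent to every vertex being solvable in characteristic $p$. By Lemma \ref{Lslope1} and Proposition \ref{Pvertex}, this is equivalent to realizability over $K$.
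\end{proof}

\subsection{The case $p \leq 2g-4$}\label{Ssmall}
Here $g \geq 3$. In both examples, $\Gamma$ is a tree with a central vertex $v$ of weight zero, joined to leaves $v_0$, $v_1$, $v_\infty$ of weights $1$, $1$, $g-2$. We identify the residue curve at $v$ with $\PP^1$, so that the three edges correspond to $x = 0, 1, \infty$. Since $\Gamma$ is a tree, every flow on it vanishes. The following two propositions prove Theorem \ref{Tmain} (2).

\begin{prop}
There is a $K$-rational pair $(\Gamma, D)$ that satisfies {\rm (A)} and {\rm (B)} and is not realizable over $K$.
\end{prop}

\begin{proof}
Choose any edge lengths in $\val(K^\times)$. Moving away from $v$, let $f$ have slope $1$ toward $v_1$ and slope $p-1$ toward $v_\infty$. Toward $v_0$, let it have slope $-p$ as far as the midpoint $m$, and slope $1$ afterward. Then
$$D = v + (p+1)m + (2g-4-p)v_\infty$$
is effective. No slope is zero, and $S(v) = p$, so $v$ is not inconvenient. Thus (A) and (B) hold.

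Up to a scalar, a form of type $v$ in characteristic $p$ is
$$\frac{x^{p-1}(x-c)}{(x-1)^2}\,dx, \qquad c \neq 0, 1.$$
Its residue at $1$ is $p - (p-1)c = c \neq 0$. Since $L_v = 0$, the vertex $v$ is not solvable in characteristic $p$. We conclude by Proposition \ref{Pvertex} (1).
\end{proof}

\begin{prop}\label{Pextra}
There is a pair $(\Gamma, D)$, realizable over $K$, whose outgoing slopes at $v$ toward $v_0$, $v_1$, $v_\infty$ are $-(p+1)$, $1$, $p-1$. It violates {\rm (B)}.
\end{prop}

\begin{proof}
We first construct a curve with an auxiliary form. Put
$$\ol\omega_v = \frac{dx}{x^2} + \frac{dx}{(x-1)^2} + (x-1)^{p-2}\,dx.$$
This has no residues, and it has poles of orders $2$, $2$, $p$ at $0$, $1$, $\infty$. At $0$ and $1$, attach elliptic curves with nonzero holomorphic forms.

If $p = 2$, attach at $\infty$ a curve of genus $g-2$ with a holomorphic form that does not vanish at the node. If $p$ is odd, first attach a projective line with the form $y^{p-2}(y-1)\,dy$, using the point $y = 0$. At $y = \infty$, attach a hyperelliptic curve of genus $g-2$ at a Weierstrass point, with a holomorphic form vanishing there to order exactly $p-1$. This form exists because $p-1$ is even and at most $2g-6$.

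Together with the zero flow, we obtain a reduction datum on a tree whose slopes are at most $p$. Choose the lengths in $\val(K^\times)$ so that the edge $e_0$ from $v$ to $v_0$ is strictly the shortest. Let $(X, \omega)$ be a lift given by Theorem \ref{Tlift}, scaled so that $a_v = 1$.

Let $\omega'$ be a global section of the relative dualizing sheaf of the corresponding semistable model, with nonzero reduction on the elliptic curve at $v_0$. Consider the annulus of an edge $e$ at $v$. In a coordinate at its far end, $\omega'$ has integral coefficients. Its residue is zero, since $\Gamma$ is a tree. So, in a coordinate $z$ at the end $v$, the coefficient of $z^{-n}\,dz/z$ has valuation at least $n\ell(e)$ for $n \geq 1$. Equality holds for $e = e_0$ and $n = 1$. The reduction of a suitable multiple of $\omega'$ at $v$ is a nonzero form on $\PP^1$, regular away from $0$, $1$, $\infty$. It must have a pole, so these estimates show that it is a multiple of $dx/x^2$.

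Hence there is $\lambda \in K$ such that $\omega - \lambda\omega'$ reduces at $v$ to
$$\frac{dx}{(x-1)^2} + (x-1)^{p-2}\,dx = \frac{x^p}{(x-1)^2}\,dx.$$
Let $D$ be the specialization of the divisor of $\omega - \lambda\omega'$. By Lemma \ref{Lred}, the slopes at $v$ are as stated. So $v$ is inconvenient, and it lies on no cycle.
\end{proof}

\section{Further questions}\label{Squestions}

\begin{question}
Which pairs are realizable when $p \leq 2g-4$?
\end{question}

Proposition \ref{Pvertex} reduces this to a question about single vertices as long as all slopes are at most $p$. For an edge of slope $t > p$, Step 3 of the proof of Theorem \ref{Tlift} fails precisely at the multiples of $p$ strictly between $0$ and $t$. In equal characteristic, the corresponding coefficients are governed by the Cartier operator. This suggests enlarging the reduction datum so that it also records the Cartier transform of $\omega$.

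\begin{question}
What is the sharp bound on $p$ for pluricanonical divisors?
\end{question}

In residue characteristic zero, their realizability is treated in \cite{RS}.

\appendix
\section{Dependence on the Metric in Mixed Characteristic}\label{Ascale}

Conditions (A) and (B) are unchanged when all lengths are multiplied by the same constant. We show that realizability need not be.

\begin{prop}\label{Pscale}
Suppose that $K$ has characteristic zero and $p \leq 2g-4$. Let $(\Gamma, D)$ be the pair of Proposition \ref{Pextra}. For all sufficiently large integers $n$, the pair obtained by multiplying all lengths by $n$ is not realizable over $K$.
\end{prop}

\begin{proof}
Let $(X, \omega)$ realize the rescaled pair, and let $\ell_0$, $\ell_1$, $\ell_\infty$ be the lengths of the three edges of its model at $v$. It suffices to show that $\min_i\ell_i \leq \val(p)$.

Let $W \subseteq X^{\rm an}$ be the preimage of the union of $v$ and these three open edges. Since $w(v) = 0$, we can identify $W$ with
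$$\{\val(x) < \ell_0,\ \val(x-1) < \ell_1,\ \val(1/x) < \ell_\infty\} \subseteq \PP^{1,{\rm an}}.$$
The form $\omega$ has no zeros on $W$, and its slopes at $v$ are $-(p+1)$, $1$, $p-1$. So $\omega = u\,x^p\,dx/(x-1)^2$, where $u$ is a unit on $W$ of constant absolute value. We may take this absolute value to be $1$.

In the Mittag-Leffler decomposition $u = c + u_0 + u_1 + u_\infty$, each $u_i$ is bounded by $1$ on $W$, and so has Gauss norm at most $e^{-\ell_i}$. Hence $|c| = 1$. The residue of $\omega$ on the annulus around $1$ is therefore $cp$ plus a term of valuation at least $\min_i\ell_i$. This residue vanishes, since $\Gamma$ is a tree. Thus $\val(p) \geq \min_i\ell_i$.
\end{proof}

\begin{thebibliography}{BCGGM}

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. \textbf{167} (2018), 2347--2416.

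\bibitem[Ba]{Ba} M.~Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[BJ]{BJ} M.~Baker and D.~Jensen, \emph{Degeneration of linear series from the tropical point of view and applications}, in Nonarchimedean and Tropical Geometry, Simons Symposia, Springer, 2016, 365--433.

\bibitem[BN]{BN} M.~Baker and J.~Nicaise, \emph{Weight functions on Berkovich curves}, Algebra Number Theory \textbf{10} (2016), 2053--2079.

\bibitem[BPR]{BPR} M.~Baker, S.~Payne, and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in Tropical and Non-Archimedean Geometry, Contemp. Math. \textbf{605}, Amer. Math. Soc., 2013, 93--121.

\bibitem[GT]{GT} Q.~Gendron and G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. \textbf{8} (2021), 1397--1428.

\bibitem[KRZ]{KRZ} E.~Katz, J.~Rabinoff, and D.~Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. \textbf{165} (2016), 3189--3240.

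\bibitem[MUW]{MUW} M.~M\"oller, M.~Ulirsch, and A.~Werner, \emph{Realizability of tropical canonical divisors}, J. Eur. Math. Soc. \textbf{23} (2021), 185--217.

\bibitem[RS]{RS} F.~R\"ohrle and J.~Schwab, \emph{Realizability of tropical pluri-canonical divisors}, arXiv:2109.03579.

\bibitem[TT]{TT} M.~Temkin and I.~Tyomkin, \emph{Reduction and lifting problem for differential forms on Berkovich curves}, Adv. Math. \textbf{397} (2022), Paper No.~108208.

\end{thebibliography}

\end{document}
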